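# Exact magnetic critical properties of a two-dimensional Ising fluid at fixed density

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine rigorously the critical behaviour of an off-lattice Ising fluid in the canonical ensemble. The fluid consists of hard disks carrying spins ±1 and of nonmagnetic solute particles. Its interactions have finite range and are invariant under translations and rotations. The critical line is found exactly, and $\beta/\nu=1/8$, $\gamma/\nu=7/4$, $\nu=1$. The fixed density widens the critical window from $1/L$ to $(\ln L)/L$, which imitates an exponent $\nu>1$. We also obtain the singular part of the free energy with its amplitude. The main new tool is a sum rule: at criticality, the mean length of the domain walls is half the sum of the inradii of the Delaunay triangles, up to $O(L)$.

## I. Introduction

In a spin fluid the magnetic moments are carried by moving particles, so the interaction network fluctuates together with the spins. It is an old question whether this changes the critical exponents.

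Ferreira and Korneta [1] simulated hard disks with Ising spins and Yukawa exchange at fixed density. They found $\beta/\nu$ and $\gamma/\nu$ near the Ising values, but $\nu\approx1.35$, and suggested weak universality. A density-dependent $\nu$ was later reported for a magnetic lattice gas [2].

Fisher's theory of constrained systems [3,4] predicts instead $\nu=1$ with a logarithmic factor. That theory assumes the form of the unconstrained singularity. It is exact for decorated lattices [5] and has been tested numerically for spin fluids [6].

For continuum spin fluids, the existence of magnetic order has been proved [7]. Proofs of the Ising spin exponents concern fixed graphs: isoradial graphs [8], periodic graphs [9], and the weakly perturbed square lattice [10]. We know of no earlier proof of these exponents, or of Fisher renormalization, for a Euclidean-invariant system of mobile particles.

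This paper gives such a proof. Our exchange couplings are chosen for solvability and are not the Yukawa couplings of [1]. The spin-independent interaction between the disks is arbitrary. Section II contains the model, the main result and the technical estimates. Section III treats the thermal scale and the critical line, Sec. IV treats the magnetization, and Sec. V discusses the results.

## II. The model and details of the method

**The fluid.** Consider $N$ hard disks of unit diameter in a periodic square of side $L$. Their positions are $X$, their spins are $S_i=\pm1$, and $M=\sum_iS_i/N$. As in [11], we forbid empty circles of radius larger than $R_0$, where $R_0\ge1$ is fixed but as large as we please. The Delaunay triangles then have bounded sides and angles bounded away from zero, and $N$ is of order $L^2$.

A triangle $T$ has area $|T|$, half-perimeter $s_T$, inradius $r_T$ and circumradius $R_T$. A Delaunay edge $e=ij$ has length $\ell_e$ and opposite angles $\alpha,\alpha'$. Its dual Voronoi edge has length $\ell_e^*=\frac12\ell_e(\cot\alpha+\cot\alpha')$. We set

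$$e^{-2J_e}=\sqrt{\tan(\alpha/2)\tan(\alpha'/2)}.\tag{1}$$

These are the duals of the couplings introduced on fixed graphs by Bonzom, Costantino and Livine [12] and by Lis [13]; see also [14]. The ratio

$$\frac{\ell_e^*}{\sinh 2J_e}=\frac{\ell_e\sin\frac{\alpha+\alpha'}2}{\sqrt{\sin\alpha\sin\alpha'}}$$

lies between positive constants. Thus $J_e\ge0$, and $J_e$ passes continuously through zero when disks exchange neighbours.

The length of the domain walls and the thermal Hamiltonian are

$$W=\sum_{e=ij}\ell_e^*\,\frac{1-S_iS_j}2,\qquad Y=W-\frac12\sum_Tr_T.\tag{2}$$

There are also $n=\rho_sL^2$ mutually noninteracting solute particles, which can adsorb on the walls. Each has weight $b$ per unit length of wall and weight $1-b/(2s_T)$ per unit area of $T$, with $0<b<3$. Its partition function is therefore $L^2+bY$. After integrating out the solute, the canonical weight is

$$\exp\Big[-U(X)+\sum_{e=ij}J_eS_iS_j-KY\Big]\,(L^2+bY)^n.\tag{3}$$

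Here $K$ is the thermal coupling. The potential $U$ is any function of $X$, independent of $K$, for which (3) is normalizable. We write $\Xi(K)$ for the partition function and $\langle\cdot\rangle$ for the average over positions and spins. Put

$$K_c=b\rho_s,\qquad g=b^2\rho_s,\qquad t=K-K_c,\qquad \Lambda=-\ln(|t|+1/L).\tag{4}$$

The symbol $\asymp$ means that a ratio lies between positive constants. Constants depend only on $R_0,b,\rho_s$ unless indicated, and $o(1)$ refers to the joint limit $t\to0$, $L\to\infty$.

**Theorem.** *Let $\rho_s>0$. For $|t|$ small and $L$ large, uniformly in $N$ and $U$,*

$$\frac1{L^2}\ln\frac{\Xi(K)}{\Xi(K_c)}=\frac{t^2}{2g}-(1+o(1))\frac{\pi t^2}{4g^2\Lambda}+O\Big(\frac{\ln\ln L}{L^2}\Big),\tag{5}$$

$$\langle|M|\rangle^2\asymp\langle M^2\rangle\asymp\langle M^4\rangle^{1/2}\asymp\Big(\frac1L+\frac t\Lambda\Big)^{1/4}\qquad(t\ge0),\tag{6}$$

$$\langle M^2\rangle\le CL^{-1/4}\sqrt{\ln L}\qquad(t<0).\tag{7}$$

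All estimates below are uniform in $X$. At fixed $X$, let $[\cdot]_\tau$ denote the Ising average with weight $\exp(\sum J_eS_iS_j-\tau W)$. We take $|\tau|\le\tau_0$, with $\tau_0$ small and fixed. The couplings $J_e+\tau\ell_e^*/2$ are then nonnegative. We write $\mu=|\tau|+1/L$.

**Determinants.** We use a Wilson–Majorana form of the Ising model, as in [15]. Regard the counterclockwise sides $e_a$ of $T$ as complex numbers, and let $T_a$ be the neighbour across $e_a$. Put $\eta_a=(e_a/\ell_a)^{-1/2}$, and let $P_a$ project $\mathbb C=\mathbb R^2$ orthogonally onto $\mathbb R\eta_a$. Then

$$\ell_a(2P_a-1)z=\overline{e_az},\qquad \sum_a\ell_aP_a=s_T.$$

The projection attached to the same side by $T_a$ is $1-P_a$. Given edge signs $\varepsilon_e=\pm1$, define a real-linear operator on complex functions of triangles:

$$|T|(DG)_T=\sum_a\ell_aP_a(G_T-\varepsilon_ay_aG_{T_a}),\qquad y_e=e^{-\tau\ell_e^*}.\tag{8}$$

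Its determinant is given by

$$\det D\prod_Tr_T^2=Z_\varepsilon^2,\qquad Z_\varepsilon=\sum_{\mathcal C}\pm\prod_{e\in\mathcal C}\varepsilon_ey_ee^{-2J_e}.\tag{9}$$

The sum is over even subgraphs of the Voronoi graph. The sign is $+$ exactly when $\mathcal C$ is homologically trivial modulo 2.

To check (9), expand the logarithm of its left side in closed walks. Backtracking is absent because $P_a(1-P_a)=0$. A passage through $T$ between sides 1 and 2 turns by the angle $\pm\alpha_3$ and has weight

$$\frac{\sqrt{\ell_1\ell_2}\cos(\alpha_3/2)}{s_T}=\sqrt{\tan(\alpha_1/2)\tan(\alpha_2/2)}.$$

The signs of the scalar products of successive $\eta$'s multiply to $e^{i\theta/2}$, where $\theta$ is the total turning. These are the Kac–Ward weights, and (9) is the Kac–Ward formula on the torus [16].

Let $\varepsilon^0=1$. Let $\varepsilon^1,\varepsilon^2,\varepsilon^3$ impose antiperiodicity on $G$ in one or both directions, and write $Z_k=Z_{\varepsilon^k}$. The Ising partition function is proportional to $Z$, the sum over the trivial homology class. The other classes describe antiperiodic spins, so each has total weight at most $Z$ by the high-temperature expansion. Hence

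$$4Z=\sum_{k=0}^3Z_k,\qquad |Z_k|\le4Z,\qquad Z_1+Z_2+Z_3\ge3Z.\tag{10}$$

For an even set $A$ of disks, let $\varepsilon^A$ change sign along Delaunay paths that pair them. Then

$$4Z\,\Big[\prod_{i\in A}S_i\Big]_\tau=\sum_kZ_{\varepsilon^k\varepsilon^A}.\tag{11}$$

As in [8,17], we view $G$ as a two-valued function that changes sign around the *branch points* $A$. In formulas involving adjacent triangles we choose the branch with $\varepsilon_e=1$.

**Comparison with the continuum.** Regard $G$ as piecewise constant, with the real $L^2$ product $(\cdot,\cdot)$. Put $\|\nabla G\|^2=\sum_e|G_T-G_{T'}|^2$, where $T,T'$ share $e$. From (8),

$$(G,DG)=\frac12\sum_e\ell_e\Big\{y_e|G_T-G_{T'}|^2+(1-y_e)\big(|G_T|^2+|G_{T'}|^2\big)\Big\}.\tag{12}$$

Thus $\|\nabla G\|^2\le C\|G\|(\|DG\|+|\tau|\|G\|)$.

Every Voronoi cell has a side of length at least $c$, so (12) also gives $(G,DG)\ge c\tau\|G\|^2$ for $\tau>0$. This remains true as all $y_e$ are scaled down to zero. Therefore $Z_\varepsilon>0$ for $\tau>0$.

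Let $B=\frac12\partial_\tau D|_{\tau=0}$ and $\kappa_e=\ell_e\ell_e^*/2$. With $P$ the projection attached to $e$ by $T$,

$$(G',BG)=\sum_e\kappa_e\big\{G'_T\cdot PG_{T'}+G'_{T'}\cdot(1-P)G_T\big\}.$$

Split $\kappa_e$ into the contributions $\frac14\ell_e^2\cot\alpha$ of its two triangles. The three contributions of $T$ add up to $|T|$, so

$$|(G',(B-1)G)|\le C\big(\|\nabla G'\|\|G\|+\|G'\|\|\nabla G\|\big).\tag{13}$$

Let $\Pi$ average over triangles, let $\mathcal R=D^{-1}\Pi$, and let $\mathcal Du=2i\,\partial\bar u$ be the continuum Dirac operator. We need two cases:

- **(a)** $1/L\le\tau\le\tau_0$, with at most four branch points. We include the periodic extension of $X$ to the plane, with $\mu=\tau$.
- **(b)** $|\tau|\le\tau_0$ and $\varepsilon=\varepsilon^k$, with $k\ne0$ or $|\tau|\ge1/L$.

**Lemma 1.** *In both cases $D$ is invertible. For $G=\mathcal Rf$ there is a function $u$, linear in $f$, that solves $(\mathcal D+2\tau)u=f$ away from the branch points and satisfies*

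$$\|G\|\le C\mu^{-1}\|f\|,\qquad \|\nabla G\|+\|u-G\|\le C\mu^{-1/2}\|f\|.\tag{14}$$

*Proof.* Let $H$ be the $H^1$ closure of the smooth two-valued functions with compact support away from the branch points. Integration by parts gives

$$\|(2\tau\pm\mathcal D)\phi\|^2=\|\nabla\phi\|^2+4\tau^2\|\phi\|^2\qquad(\phi\in H).$$

Write $\phi_T$ and $\phi_e$ for the means of $\phi$ over a triangle and an edge. Then

$$(\phi,D|_{\tau=0}G)=\sum_e\ell_e(G_T-G_{T'})\cdot\{P\phi_T-(1-P)\phi_{T'}\}.$$

By Stokes' formula, $-(\mathcal D\phi,G)$ is the same sum with $\phi_e$ replacing $\phi_T$ and $\phi_{T'}$. The trace and Poincaré inequalities on triangles bound the difference by $C\|\nabla\phi\|\|\nabla G\|$.

Suppose $DG=\Pi f$, and put $\Delta=\|\nabla G\|+|\tau|\|G\|+\|f\|$. Using (13) and $\|\phi-\Pi\phi\|\le C\|\nabla\phi\|$, we get

$$|(\phi,f)-((2\tau-\mathcal D)\phi,G)|\le C\Delta\,\|(2\tau-\mathcal D)\phi\|.$$

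The Riesz theorem now gives $u$ with $\|u-G\|\le C\Delta$.

In case (a), (14) follows from (12). In case (b), Fourier transformation gives $\|u\|\le C\|f\|/\mu$, whence

$$\|G\|\le C\|f\|/\mu+C(\|G\|\|f\|)^{1/2}+C|\tau|^{1/2}\|G\|.$$

For small $\tau_0$ this proves invertibility and (14). ∎

Near a branch point, placed at $z=0$, we have

$$u=u_0+a\chi z^{-1/2},\qquad u_0\in H,\quad a\in\mathbb C,\tag{15}$$

where $\chi$ is a smooth cutoff. To see this, note that the angular modes are half-integers. This gives Hardy's inequality $\|\phi/z\|\le2\|\nabla\phi\|$. It also shows that no nonzero two-valued holomorphic function is in $L^2$ of the plane. So the isometry $\mathcal D$ maps the completion of $H$ in the norm $\|\nabla\phi\|$ onto $L^2$. After subtracting an element of that completion, $u$ is locally holomorphic and square integrable. Its Laurent series gives (15).

**Traces.** Cover the system by squares $Q$ of side $1/(10\mu)$ with bounded overlap. Take a subordinate partition of unity $\chi_Q$ with $|\nabla\chi_Q|\le C\mu$. With $\|\cdot\|_p$ the Schatten norm, we claim that

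$$\|1_Q\mathcal R1_{Q'}\|_6\le C\mu^{-1}e^{-c\mu\,d(Q,Q')}.\tag{16}$$

For $f$ in a subspace of codimension at most 8, all coefficients $a$ in (15) vanish, and then $\|\nabla u\|\le\|f\|$. Divide $Q$ into $O(m)$ rectangles of diameter $O(\mu^{-1}m^{-1/2})$, with the branch points on their boundaries. The Poincaré inequality and (14) approximate $1_Q\mathcal R$ by an operator of rank $O(m)$, with error $C\mu^{-1}(m^{-1/2}+\mu^{1/2})$.

The rank of $1_Q\mathcal R$ is $O(\mu^{-2})$. Its $m$th singular value is therefore at most $C\mu^{-1}m^{-1/4}$, and $\|1_Q\mathcal R\|_5\le C/\mu$.

Next, conjugation by $e^{c\mu d(\cdot,Q)}$ changes $D$ by $O(c\mu)$. For small $c$, (14) then gives (16) in operator norm; this is the Combes–Thomas argument [18]. Interpolating between the two bounds proves (16). Without branch points, $\mathcal R_0=(\mathcal D+2\tau)^{-1}$ satisfies (16) by the same argument.

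The derivative $\partial_\tau^j\ln|Z_\varepsilon|$ is a linear combination of traces of products of $m\le j$ factors $\mathcal R\,\partial_\tau^iD$. Let $I_j(Q)$ be the same expression with $\chi_Q$ inserted in each trace. Below, $\delta$ is a small positive constant.

**Lemma 2.**

1. *$|I_8(Q)|\le C\mu^{-8}$, and $I_8(Q)=-\frac{7!}2\operatorname{Tr}\chi_Q(2\mathcal R)^8+O(\mu^{\delta-8})$.*
2. *If two operators satisfying (16) differ in norm by at most $\vartheta/\mu$, their traces $\operatorname{Tr}\chi_Q\mathcal R^8$ differ by at most $C\vartheta^{1/2}\mu^{-8}$.*
3. *If two operators $D$ coincide within distance $d$ of $Q$, up to the choice of branch, their $I_8(Q)$ differ by at most $C\mu^{-8}e^{-c\mu d}$.*

*At $|\tau|=\tau_0$, every $I_j(Q)$ with $j\le8$ is bounded and satisfies statement 3.*

*Proof.* Split each product into blocks between squares. By (16) and Hölder's inequality, a trace with $m\ge6$ factors is $O(\mu^{-m})$. For any $m$, the rank bound gives $O(\mu^{-m-2})$. The terms of $I_8$ with $m\le7$ are thus $O(\mu^{-7})$.

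For statement 2, replace one factor at a time. Bound the blocks of the difference by the geometric mean of $\vartheta/\mu$ and (16).

For statement 1, replace $\partial_\tau D=2B+O(\tau)$ by 2 in the same way. Since $D^t=iDi^{-1}$, the estimates (13) and (14) bound $\mathcal R(B-1)\mathcal R$ and $\mathcal R(B-1)\Pi\chi_Q\mathcal R$ by $C\mu^{-3/2}$. Six factors remain for Hölder's inequality.

For statement 3 we may assume $\mu d\ge1$. Take a cutoff $\chi$, constant on triangles, that falls from 1 to 0 between distances $d/2$ and $3d/4$ from $Q$. Then $\chi\mathcal R_1-\mathcal R_2\chi=\mathcal R_2[D,\chi]\mathcal R_1$ and $\|[D,\chi]\|\le C\mu$. Blocks within distance $d/4$ of $Q$ therefore differ by $C\mu^{-1}e^{-c\mu d}$. Products that leave this region are equally small by (16).

At $|\tau|=\tau_0$ the rank bound suffices for every $j$. ∎

Let $\Phi=\ln|Z_\varepsilon/Z_{\varepsilon'}|$ for two sign choices covered by (a) or (b). The two operators coincide in every disk of radius at most $L/4$ that avoids the branch points. Summing statement 3 over $Q$, and integrating from $\pm\tau_0$, gives

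$$|\Phi^{(j)}(\tau)|\le C\mu^{-j},\qquad 1\le j\le8.\tag{17}$$

## III. The exponent $\nu$ and the location of the phase transition

**The sum rule.** At fixed solute density the effective wall tension depends on $Y$. To locate the transition without knowing the law of $X$, we need the critical mean of $Y$ for every $X$. On isoradial graphs there is a formula for each edge [19]. On a general triangulation we evaluate the sum over all edges.

**Lemma 3.** *For $k=1,2,3$,*

$$\partial_\tau\ln|Z_k|\,\Big|_{\tau=0}=-\frac12\sum_Tr_T.\tag{18}$$

*Proof.* Set $\tau=0$. The left side is $\operatorname{Tr}D^{-1}B$. Write $(\tilde DG)_T=|T|(DG)_T$, and define two 1-forms on oriented edges:

$$\omega_a[G]=e_a\{P_aG_{T_a}+(1-P_a)G_T\},\qquad \omega_a^*[G]=e_a\{P_aG_T+(1-P_a)G_{T_a}\}.$$

Such forms are familiar from the theory of s-holomorphic functions [14]. Their circulations around $T$ are

$$\sum_a\omega_a[G]=-\overline{(\tilde DG)_T},\qquad \sum_a\omega_a^*[G]=\overline{(\tilde D^tG)_T}.\tag{19}$$

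Put $\lambda_1=\operatorname{Im}(\bar\eta_2\eta_3)$ and cyclically. Then $|\lambda_a|=\cos(\alpha_a/2)$ and $\sum\lambda_a\bar\eta_a=0$. A Vandermonde determinant gives

$$\Big|\sum_a\lambda_a\eta_a^3\Big|=\frac12\prod_{a<a'}|\eta_a^2-\eta_{a'}^2|=4\prod_a\cos\frac{\alpha_a}2=\frac{s_T}{R_T}.$$

For arbitrary 1-forms define

$$c_T(\omega)=\frac{R_T}{s_T}\sum_a\lambda_a\bar\eta_a\frac{\omega_a}{e_a},\qquad
\mathcal E(\omega',\omega)=\sum_e\frac{\kappa_e}{\ell_e^2}\,\overline{\omega'_e}\,\omega_e-2\sum_T|T|\,\overline{c_T(\omega')}\,c_T(\omega).$$

The Hermitian form $\mathcal E$ has two properties.

First, $\omega_a[G]/e_a\in G_T+\mathbb R\eta_a$ and $\omega_a^*[G']/e_a\in G'_T+i\mathbb R\eta_a$. So $c_T(\omega[G])$ is real and $c_T(\omega^*[G'])$ is imaginary. Therefore

$$\operatorname{Re}\mathcal E(\omega^*[G'],\omega[G])=(G',BG).\tag{20}$$

Second, $\mathcal E$ vanishes on pairs of closed forms. Since $k\ne0$, such forms are the differentials of piecewise linear functions $V',V$ with the same antiperiodicity. By the cotangent formula for the Dirichlet integral, the first sum in $\mathcal E$ is

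$$\int\big(\overline{\partial V'}\,\partial V+\overline{\bar\partial V'}\,\bar\partial V\big).$$

Also $(dV)_a/e_a=\partial V+\eta_a^4\,\bar\partial V$, so $c_T(dV)$ is $\bar\partial V$ times a phase depending only on $T$. Hence, by Stokes' formula,

$$\mathcal E(dV',dV)=\int\big(\overline{\partial V'}\,\partial V-\overline{\bar\partial V'}\,\bar\partial V\big)=0.$$

Now let $E$ run over the real basis $\{1_T,\,i1_T\}$, and put

$$\Gamma(e,e')=\sum_E\overline{\omega_e^*[E]}\;\omega_{e'}[\tilde D^{-1}E]=\sum_E\overline{\omega_e^*[(\tilde D^t)^{-1}E]}\;\omega_{e'}[E].$$

By (20), $\operatorname{Tr}D^{-1}B$ is the real part of the contraction of $\mathcal E$ with $\Gamma$. On a counterclockwise side of $T$,

$$\omega_a^*[1_T]+i\omega_a^*[i1_T]=\ell_a,\qquad \omega_a[1_T]+i\omega_a[i1_T]=-\ell_a.$$

Together with (19), these identities show that $\Gamma(e,e')+\ell_e\delta_{ee'}$ is closed in each variable. Its contraction with $\mathcal E$ is therefore zero, and

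$$\operatorname{Tr}D^{-1}B=-\sum_e\ell_e\,\mathcal E(1_e,1_e)=-\frac12\sum_e\ell_e^*+\sum_T\frac{2|T|R_T^2}{s_T^2}\sum_a\frac{\cos^2(\alpha_a/2)}{\ell_a}.$$

The inner sum is $\sum_a\cot(\alpha_a/2)/(4R_T)=s_T/(4R_Tr_T)$, so each triangle contributes $R_T/2$. Carnot's identity $R_T\sum_a\cos\alpha_a=R_T+r_T$ gives $\sum_e\ell_e^*=\sum_T(R_T+r_T)$. This proves (18). ∎

As a check, a wall length $\frac12\sum r_T$ corresponds to $[S_iS_j]_0=2/3$ on the triangular lattice and $1/\sqrt2$ on the square lattice. These are the known critical values.

**Fluctuations of the wall length.** For $k=1,2,3$ define

$$F_k(\tau)=\ln\Big|\frac{Z_k(\tau)}{Z_k(0)}\Big|+\frac\tau2\sum_Tr_T,$$

and write $F=F_1$. Lemma 3 says that $F_k'(0)=0$.

By Lemma 1, $\|\mathcal R-\mathcal R_0\|\le C\mu^{-1/2}$. The eigenvalues of $\mathcal D$ are $\pm i|p|$, where $p$ runs over the momenta allowed by $\varepsilon^k$. Summing Lemma 2 over the $O(L^2\mu^2)$ squares gives

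$$\partial_\tau^8\Big\{F_k-\frac12\sum_{|p|\le1}\ln(p^2+4\tau^2)\Big\}=O(L^2\mu^{\delta-6}).$$

The lower derivatives are $O(L^2)$ at $\pm\tau_0$, so six integrations leave an error $O(L^2)$. The second derivative of the momentum term is $\sum_{|p|\le1}4/(p^2+4\tau^2)+O(L^2)$. We obtain

$$F_k''=\frac2\pi L^2\ln\frac1\mu+O(L^2),\qquad |F_k^{(j)}|\le CL^2\mu^{2-j}\quad(3\le j\le8).\tag{21}$$

By (10), $Z\asymp\max_{k\ne0}|Z_k|$. Therefore

$$\ln[e^{-\tau Y}]_0=\frac{L^2\tau^2}\pi\Big(\ln\frac1\mu+O(1)\Big)+O(1).\tag{22}$$

We also need complex tension. For an observable $\mathcal O\ge0$, put

$$h_{\mathcal O}(\zeta)=\frac{[\mathcal Oe^{-\zeta Y}]_\tau}{[\mathcal O]_\tau}\exp\Big(-\zeta F'(\tau)-\frac{\zeta^2}2F''(\tau)\Big).$$

**Lemma 4.** *For each $A>0$, we have $|h_{\mathcal O}(\zeta)|\le C_A$ on $|\zeta|\le A/L$. This holds for $\mathcal O=1$ when $|\tau|\le\tau_0$, and for $\mathcal O=M^2,M^4$ when $0\le\tau\le\tau_0$. Moreover, $[\mathcal O]_0\asymp[\mathcal O]_{1/L}$.*

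*Proof.* In cases (a) and (b), let $\mathcal A=\mathcal R\{D(\tau+\zeta)-D(\tau)\}$. The inequality for regularized determinants [20] reads

$$\ln|\det(1+\mathcal A)|\le\operatorname{Re}\sum_{m=1}^7\frac{(-1)^{m-1}}m\operatorname{Tr}\mathcal A^m+C\|\mathcal A\|_8^8.$$

We have $\|\mathcal R\|_m^m\le CL^8$ for $m\le8$. This follows from (16) for $m\ge6$, and from the rank bound for $m\le5$. Up to $O_A(1)$, the right side is thus the real part of the degree-seven Taylor polynomial of $\ln\det(1+\mathcal A)$ in $\zeta$. By (17) and (21),

$$\big|Z_\varepsilon(\tau+\zeta)\,e^{\zeta\sum r_T/2}\big|\le C_A\,|Z_\varepsilon(\tau)|\,\big|e^{\zeta F'+\zeta^2F''/2}\big|.$$

For $|\tau|\ge1/L$, the bound on $h_1$ now follows from (10). For $\tau\ge1/L$, the other two bounds follow from (11), whose terms are all positive.

For $|\tau|<1/L$, use the result at the base point $1/L$. The quadratic Taylor polynomials of $F$ at the two points differ by $O_A(1)$, because $|F'''|\le CL^3$. Also $[e^{-\tau Y}]_0\asymp e^{F(\tau)}$ in this range, by (10) and (17). This settles $\mathcal O=1$.

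For $M^2$ and $M^4$ it remains to prove $[\mathcal O]_0\ge c[\mathcal O]_{1/L}$, since $[\mathcal O]_\tau$ increases with $\tau$ by Griffiths' inequality. Suppose the ratio tends to zero along a sequence of systems. At the base point $1/L$, the functions $h_{\mathcal O}(x/L)$ are entire, locally bounded, and equal to 1 at $x=0$. For $x\in[-2,-1]$ they are at most $C[\mathcal O]_0/[\mathcal O]_{1/L}$, again by Griffiths' inequality. A subsequential limit would be a nonzero entire function that vanishes on a segment, which is impossible. ∎

Cauchy's estimate for $h_1'(0)$ gives the sum rule in its physical form, $[W]_0=\frac12\sum r_T+O(L)$.

**Fixed density.** At given $X$, the weight (3) is proportional to that of $[\cdot]_0$ times $e^{\varphi(Y)}$, where

$$\varphi(Y)=n\ln(1+bY/L^2)-KY.$$

Choose $\tau$ so that $Y_*=-F'(\tau)$ satisfies $\varphi'(Y_*)=-\tau$. By Lemma 3 and (21), this condition reads

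$$t=\tau+g\frac{F'}{L^2}+O\Big(\frac{F'^2}{L^4}\Big)=\tau\Big(\frac{2g}\pi\ln\frac1\mu+O(1)\Big).$$

By continuity it has a solution between 0 and $t$. For this solution $\ln(1/\mu)=\Lambda+O(\ln\Lambda)$, so

$$\tau=(1+o(1))\,\frac{\pi t}{2g\Lambda}.\tag{23}$$

Put $x=(Y-Y_*)/L$ and $v=F''(\tau)/L^2$, so that $v\to\infty$. Then

$$e^{\varphi(Y)}=e^{\varphi(Y_*)+\tau Y_*}\,e^{-\tau Y}\,\psi(x).$$

Since $\varphi''=-gL^{-2}(1+bY/L^2)^{-2}$ and $|Y|\le CL^2$, we have $\psi(x)\le e^{-cx^2}$. Also $\psi(x)\to e^{-gx^2/2}$ locally uniformly.

We now use the smoothing argument for local limit theorems [21]. In the measure $[\cdot]_\tau$ weighted by $\mathcal O$, the characteristic function of $x$ is $e^{-v\theta^2/2}h_{\mathcal O}(-i\theta/L)$. By Lemma 4, the second factor is $1+O(|\theta|)$ on bounded intervals. Fourier inversion gives

$$\sqrt{2\pi v}\;\mathbb E\,q(x)\to\int q$$

for every integrable $q$ with compactly supported Fourier transform.

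Applying Fourier inversion to translates of a Fejér kernel shows that every unit interval has probability at most $C/\sqrt v$. The limit therefore extends to $\psi$, by approximation in the norm $\sum_j\sup_{[j,j+1]}|q|$. Thus, for the observables and ranges of Lemma 4,

$$[\mathcal Oe^{\varphi(Y)}]_0=\frac{1+o(1)}{\sqrt{gv}}\;e^{\varphi(Y_*)+\tau Y_*}\,[e^{-\tau Y}]_0\,[\mathcal O]_\tau.\tag{24}$$

Take $\mathcal O=1$, and insert (22) and $Y_*/L^2=-(t-\tau)/g+O(t^2)$. This gives

$$\frac1{L^2}\ln[e^{\varphi(Y)}]_0=\frac{(t-\tau)^2}{2g}+\frac{\tau^2}\pi\ln\frac1\mu+O\Big(\tau^2+|t|^3+\frac{\ln\ln L}{L^2}\Big).$$

By (23), this is the right side of (5). The estimate is uniform in $X$, and the remaining weight of $X$ does not depend on $K$. Integration over $X$ proves (5).

Equation (23) places the transition at $K_c=b\rho_s$. It also gives the bulk thermal length $1/|\tau|\asymp|\ln|t||/|t|$, which corresponds to $\nu=1$. We show next that the same length governs the magnetization.

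## IV. The exponent ratios $\beta/\nu$ and $\gamma/\nu$

We need spin correlations for every admissible $X$, including configurations where some $J_e$ vanish. We obtain them by comparison with the triangular lattice.

**Lemma 5.** *Consider two admissible planar triangulations, each with a single branch point at the origin. For $0<\tau\le\tau_0$, their resolvents differ in norm by at most $C\tau^{-7/8}$.*

*Proof.* Let $\|f\|=\tau$ and $G=\mathcal Rf$. Use (15) with a cutoff on the scale $1/\tau$. Lemma 1 and scaling give $\|\nabla u_0\|\le C\tau$ and $|a|\le C\tau^{1/2}$. Put $\varrho=\tau^{-1/2}$. By Hardy's inequality and (14), the norms on the disk $|z|<3\varrho$ satisfy

$$\|G-az^{-1/2}\|\le C\tau^{1/2},\qquad \|az^{-1/2}\|\le C\tau^{1/4}.\tag{25}$$

On the sides of $T$, write $\omega_m[G]/e_m=G_T+j_m\eta_m$ with $j_m$ real. Since $e_m\eta_m^2=\ell_m$, equation (19) gives

$$\sum_m\frac{\omega_m[G]^2}{e_m}=\sum_m\ell_mj_m^2-2|T|\,G_T\,\overline{(D|_{\tau=0}G)_T}.$$

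Sum this over the triangles whose centroids lie within distance $r$ of the origin, and average over $r\in[\varrho,2\varrho]$.

On the left, the interior edges cancel. Each edge lies on the boundary for a fraction $O(1/\varrho)$ of the radii. By (25), the left side is therefore $a^2\oint dz/z+O(\tau^{5/4})$.

On the right, $\|D|_{\tau=0}G\|\le C\tau$, so we get a nonnegative number plus $O(\tau^{5/4})$.

Thus $ia^2$ is within $C\tau^{5/4}$ of $[0,\infty)$, and $a$ is within $C\tau^{5/8}$ of the line $e^{-i\pi/4}\mathbb R$. Moving $a$ onto this line changes $u$ by $O(\tau^{1/8})$ in norm, and changes $(\mathcal D+2\tau)u$ by $O(\tau^{9/8})$.

Do this for both triangulations, with the same $f$. Let $w$ be the difference of the corrected functions and $a'$ its singular coefficient. Stokes' formula gives $(w,\mathcal Dw)=\operatorname{Re}(\pi ia'^2)\ge0$. Hence

$$2\tau\|w\|\le\|(\mathcal D+2\tau)w\|\le C\tau^{9/8}.$$

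Together with (14), this proves the lemma. ∎

Take two disks $i,j$ at distance $r$, let $1/L\le\tau\le\tau_0$, and put $\Phi=\ln(Z_{\varepsilon^k\varepsilon^{\{i,j\}}}/Z_k)$. In the periodic extension of $X$, let $\Theta_i$ be the sum over $Q$ of the changes in $I_8(Q)$ caused by a single branch point at $i$. Statement 3 of Lemma 2 shows that this sum converges and that

$$\Phi^{(8)}=\Theta_i+\Theta_j+O(\tau^{-8}e^{-c\tau r}).$$

Let $\Theta_\triangle$ be the same sum for the triangular lattice, and compare the two square by square. Lemmas 1, 2 and 5 bound each difference by $C\tau^{\delta-8}$. Locality bounds it by $C\tau^{-8}e^{-c\tau d(Q,i)}$. Taking the geometric mean and reducing $\delta$, we find $\Theta_i=\Theta_\triangle+O(\tau^{\delta-8})$.

The preceding estimates apply equally to rhombic tori of the triangular lattice. There the closed-walk expansion converges exponentially at fixed $\tau>0$. As $L\to\infty$ and then $r\to\infty$, $\Phi$ therefore converges with all its derivatives to a limit independent of $k$. By (11) this limit is $2\ln M_\triangle$, where $M_\triangle$ is the spontaneous magnetization. Potts' formula [22] is

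$$M_\triangle^8=\frac{(1+q)^3(1-3q)}{(1-q)^3(1+3q)},\qquad q=\frac13e^{-2\tau\ell^*}.$$

Its right side has a simple zero at $\tau=0$. For every $X$ we conclude that

$$\partial_\tau^8\Big(\Phi-\frac14\ln\tau\Big)=O\big(\tau^{-8}(\tau^\delta+e^{-c\tau r})\big).\tag{26}$$

The derivatives of $\Phi$ at $\tau_0$ are bounded by (17). The value $\Phi(\tau_0)$ is bounded too. To see this, multiply all $y_e$ by $\lambda\in[0,1]$. By (12) the inverses stay bounded, so locality gives $\partial_\lambda\Phi=O(1)$, while $\Phi=0$ at $\lambda=0$.

Integrating (26) eight times gives $\Phi=\frac14\ln\tau+O(1)$ whenever $\tau r\ge1/4$. By (10) and (11), $[S_iS_j]_\tau$ is an average of the four values of $e^\Phi$ with positive weights. Hence

$$[S_iS_j]_\tau\asymp\tau^{1/4}\qquad(\tau r\ge1/4).$$

For closer pairs, Griffiths' inequality lets us raise $\tau$ to $1/(4r)$, which gives $0\le[S_iS_j]_\tau\le Cr^{-1/4}$. This bound is trivial if $1/(4r)>\tau_0$.

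A fixed fraction of all pairs have $r\ge L/4$. Summing over pairs, and using Lemma 4 for $\tau<1/L$, we obtain

$$[M^2]_\tau\asymp(\tau+1/L)^{1/4},\qquad0\le\tau\le\tau_0.\tag{27}$$

The Schwarz and Lebowitz [23] inequalities give $[M^2]_\tau^2\le[M^4]_\tau\le3[M^2]_\tau^2$.

We can now finish the proof of the theorem. For $t\ge0$, equation (24) shows that the canonical averages of $M^2$ and $M^4$ at given $X$ are $(1+o(1))$ times their values in $[\cdot]_\tau$. Inserting (23) in (27) and averaging over $X$ gives (6) for these two moments. The estimate for $|M|$ follows from Hölder's inequality:

$$\langle M^2\rangle^3/\langle M^4\rangle\le\langle|M|\rangle^2\le\langle M^2\rangle.$$

For $t<0$ we have $\tau<0$. Since $\psi\le1$, equation (24) with $\mathcal O=1$ bounds the canonical average of $M^2$ at given $X$ by $C\sqrt v\,[M^2]_\tau$. Now $[M^2]_\tau\le[M^2]_0$ and $v\le C\ln L$, which proves (7). ∎

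At $K=K_c$, equation (6) gives $\langle|M|\rangle\asymp L^{-1/8}$ and a zero-field susceptibility $N\langle M^2\rangle\asymp L^{7/4}$. Thus $\beta/\nu=1/8$ and $\gamma/\nu=7/4$.

## V. Conclusions

The fluid (3) has a continuous magnetic transition at $K_c=b\rho_s$. As $L\to\infty$, the magnetization vanishes for small $t<0$ and is of order $(t/|\ln t|)^{1/8}$ for small $t>0$. The exponents are $\beta/\nu=1/8$, $\gamma/\nu=7/4$ and $\nu=1$ at every admissible density, so weak universality is excluded for this fluid. The logarithms in (5) and (6) are those predicted by Fisher [3], here obtained without a scaling hypothesis.

In this model the widening of the critical window comes from the conserved solute. Without solute we have $\tau=K$, and (27) gives a pure power law although the disks still move.

Ferreira and Korneta [1] extracted $1/\nu$ from the growth with $L$ of the maximum of $\partial\ln\langle M^2\rangle/\partial K$. By (6), the mean of this derivative over $0\le t\le A(\ln L)/L$ is of order $L/\ln L$, for any large fixed $A$. Between their extreme sizes, $L=17.9$ and $L=50.6$, the function $L/\ln L$ has logarithmic slope $0.70$. This would be read as $\nu\approx1.4$, close to their $1.35$. The comparison is only illustrative, since the constant added to $\ln L$ depends on the model.

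The result has limits. It does not cover the Yukawa fluid of [1], for which a proof remains open. It uses the couplings (1), the bound on empty circles, and a solute weight matched to the sum rule. It holds whatever the positional state of the disks may be, and it does not determine that state. Nor does it give the limiting value of the fourth-order cumulant.
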